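# Pure helicity cascades in Navier–Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a pure helicity cascade, helicity passes from the forcing scale to arbitrarily small scales at a finite rate, while the energy flux vanishes with the viscosity $\nu$. It has been argued that three-dimensional Navier–Stokes flow has no such state. We prove that it does. For every $\delta_0\neq0$ and $1/3\le\gamma<1/2$ we construct uniformly bounded travelling waves in a periodic box, driven by forces that converge with all derivatives to the Kolmogorov force $(0,0,\sin x_1)$. The helicity dissipation tends to $\delta_0$ and the energy dissipation tends to zero. The helicity flux is constant up to a wavenumber of order $\nu^{-\gamma}$, and the two-fifteenths law holds. The exponent $1/3$ is the smallest that bounded energy allows. When it is attained, the flow remains helical at its dissipation scale.

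---

Each quadratic invariant of the three-dimensional Euler equations yields an exact law for flow at high Reynolds number. Energy gives the four-fifths law [1] and helicity gives the two-fifteenths law [2]. These laws express third-order correlations through the two fluxes, but they do not say which pairs of fluxes occur. Brissaud et al. [3] proposed two possibilities: a joint cascade, and a pure helicity cascade with no forward flux of energy.

Ditlevsen and Giuliani [4] used dimensional arguments and a shell model to place the dissipation of helicity at a wavenumber $k_H\sim\nu^{-3/7}$. They concluded that the smallest scales are always free of helicity and that the pure cascade is impossible. Later work [5,6] found that in ordinary turbulence this wavenumber concerns the two helical components separately, and that the net flux continues to the Kolmogorov wavenumber. Cascades dominated by helicity have been seen numerically after deleting the modes of one chirality [7], adding rotation [8], or injecting helicity at all scales [9].

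On the rigorous side, there are rough fields with non-vanishing helicity flux [10] and weak Euler solutions that do not conserve a generalized helicity [11]. Non-vanishing dissipation of *energy* has been proved for Navier–Stokes flows whose forces converge in norms of low regularity, both in finite time [12] and for long-time averages [13]. To our knowledge, no pure helicity cascade has been exhibited for the unmodified equations with bounded energy and uniformly smooth forces.

We consider

$$\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \nabla\cdot u=0,\tag{1}$$

in the $2\pi$-periodic box, with $\omega=\nabla\times u$. We call a smooth solution *stationary* if $(u,f)$ is a travelling wave or is periodic in time. Brackets denote the average over the box, and in the periodic case a time average is understood throughout. The dissipation rates are

$$\varepsilon=\nu\langle|\nabla u|^2\rangle,\qquad \delta=\nu\langle\partial_ju_i\,\partial_j\omega_i\rangle .\tag{2}$$

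A family of stationary solutions with $\nu\to0$ is *admissible* if $\langle|u|^2\rangle$, $f$ and every spatial derivative of $f$ stay bounded.

For flows depending on only two coordinates, as in [12,13], the pure cascade is indeed excluded. Suppose $u$ and $f$ are independent of $x_2$. Integration by parts gives $\delta=2\nu\langle\nabla u_2\cdot\nabla\omega_2\rangle$. The planar enstrophy balance gives $\nu\langle|\nabla\omega_2|^2\rangle=\langle\omega_2(\nabla\times f)_2\rangle$. Hence

$$\delta^2\le4\,\varepsilon\,\langle|u|^2\rangle^{1/2}\langle|\Delta f|^2\rangle^{1/2},\tag{3}$$

and $\varepsilon\to0$ forces $\delta\to0$ in an admissible family.

In three dimensions there remains a restriction on where helicity can be dissipated. The helicity balance of the Fourier mode $q$ is

$$t(q):=\mathrm{Re}\,\hat\omega^*\!\cdot\widehat{u\cdot\nabla u}=\mathrm{Re}\,\hat\omega^*\!\cdot\hat f-\nu|q|^2\,\hat\omega^*\!\cdot\hat u .\tag{4}$$

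The transfers $t(q)$ sum to zero, so $\delta=\langle u\cdot\nabla\times f\rangle$. For an admissible family and every $j$, the helicity flux therefore satisfies

$$\Pi_H(K):=\sum_{|q|\le K}t(q)=\delta-\nu\sum_{|q|\le K}|q|^2\,\hat\omega^*\!\cdot\hat u+O(K^{-j}).\tag{5}$$

The same argument bounds the energy flux by $|\Pi_E(K)|\le\varepsilon+O(K^{-j})$. Since $|\hat\omega|\le|q||\hat u|$,

$$|\Pi_H(K)-\delta|\le\nu K^3\langle|u|^2\rangle+O(K^{-j}).\tag{6}$$

Thus a finite helicity flux cannot end before a wavenumber of order $\nu^{-1/3}$. If a Kolmogorov spectrum is assumed, the same estimate gives the wavenumber of [4] as a lower bound.

Our main result is that the pure cascade exists and that the limit set by (6) is reached.

**Theorem.** *Let $\delta_0\ne0$ and $1/3\le\gamma<1/2$. For every sufficiently small $\nu$ there are an integer $k\asymp\nu^{-\gamma}$ and a smooth travelling-wave solution of (1), with $\nabla\cdot f=0$, such that the following hold as $\nu\to0$.*

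*(i) The velocity is uniformly bounded, and $f\to(0,0,\sin x_1)$ uniformly in space and time, together with all space and time derivatives.*

*(ii) $\delta\to\delta_0$, while $\varepsilon\asymp\nu^{1-2\gamma}\to0$.*

*(iii) For every $j$, with $C_j$ independent of $\nu$ and $K$,*

$$|\Pi_H(K)-\delta|\le C_j(K^{-j}+\nu)\quad(1\le K<k),\qquad |\Pi_H(K)|\le C_j\,\nu k^3(k/K)^j\quad(K\ge k).\tag{7}$$

By (7), the flux at $K=\nu^{-\gamma'}$ tends to $\delta_0$ for $0<\gamma'<\gamma$ and to zero for $\gamma'>\gamma$. In this sense $k_H\sim\nu^{-\gamma}$, and the value $3/7$ is one among a continuum of exponents that occur.

Before the proof we describe the flow informally. It consists of about $k$ thin corrugated layers, which slide over one another in two directions with velocities of order one. The corrugation shifts the phase of one sliding pattern relative to the other at a rate of order $1/k$. A phase lag of order one represents helicity of order $k$, so the layers receive helicity at a finite rate.

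Viscosity damps the layers only at the small rate $\nu k^2$, so a weak large-scale input can maintain them. A small steady force converts the first sliding pattern into the second. A small, rapidly travelling eddy converts the second back into the first, and also breaks the symmetry behind (3).

Several ingredients are borrowed. Short waves exerting a finite stress on a marginally stable mean flow appear in the asymptotic theory of Görtler and Taylor vortices [14]. The mean effect of a weak fast oscillation is the idea of Craik and Leibovich [15]. Averaging the viscous balance along streamlines goes back to Prandtl and Batchelor [16]. Placing the remainder of an approximate solution in the force is a familiar device, used for example in [17].

The proof begins with coordinates adapted to the layers. Reflection in $x_2$ preserves the limiting force and reverses helicity, so we may take $\delta_0>0$. Introduce parameters $\alpha,\rho,\mu$ by

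$$\sigma:=\nu k^2=\alpha^2\rho,\qquad \mu=\frac1{\nu k^3},\qquad\text{so that}\quad \frac1k=\mu\alpha^2\rho .\tag{8}$$

Let $\tau(s)$ be a smooth periodic function of mean one, let $m=1+\tau^2$, and let $c$ be a constant. Put

$$s=x_1,\qquad y=x_2-t/\rho,\qquad z=k\Big(x_3-\int_0^{x_1}\tau\Big)-\sigma ct .\tag{9}$$

Because $k$ is an integer, a $2\pi$-periodic function of $(s,y,z)$ defines a travelling wave in the box, with the same average. For such a function $\psi$, write $\bar\psi$ for its mean in $z$ and $\psi^\circ=\psi-\bar\psi$. Let $I\psi$ be the $z$-primitive of $\psi^\circ$ with zero $z$-mean. Other partial averages are marked by a subscript.

Given $v(s,y,z)$ with $\partial_sv_1+\partial_yv_2+\partial_zv_3=0$, set

$$u=u[v]=(v_1,\;v_2,\;\tau v_1+v_3/k).\tag{10}$$

Then $\nabla\cdot u=0$, and $u\cdot\nabla$ equals $v\cdot\partial:=v_1\partial_s+v_2\partial_y+v_3\partial_z$. Consequently

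$$A:=\partial_tu+u\cdot\nabla u-\nu\Delta u=-\rho^{-1}\partial_yu+v\cdot\partial u-\sigma(c\partial_z+L)u,\tag{11}$$

where $L=\partial_z^2+(\tau\partial_z-k^{-1}\partial_s)^2+k^{-2}\partial_y^2$. With the pressure $p=-k^{-1}IA_3$, equation (1) holds exactly for the force

$$f=\bar A+(E_1,E_2,0),\tag{12}$$

$$E=TA:=\Big((A_1+\tau A_3)^\circ-k^{-1}\partial_sIA_3,\;\;A_2^\circ-k^{-1}\partial_yIA_3\Big).\tag{13}$$

The term $\bar A$ does not depend on the fast variable $z$. Our task is to make $E$ smaller than any prescribed power of $\nu$ while $\bar A$ tends to the Kolmogorov force, up to a gradient.

We take

$$v=V+\alpha W+\alpha\rho Y,\qquad V=(w,\theta,-\partial_s\chi),\qquad W=(\phi\sin y,\;\phi_s\cos y,\;0).\tag{14}$$

Here $\chi-z$ and $\theta$ are periodic functions of $(s,z)$, $w=\partial_z\chi>0$, and $\phi=\phi(s)$. The components $Y_1,Y_2$ have zero mean in $y$ and zero mean in $z$, and $Y_3=-I(\partial_sY_1+\partial_yY_2)$. All three fields are divergence free.

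The bilinear expression $T(v\cdot\partial\,u[v'])$ is a polynomial in $1/k$ whose constant term is

$$Q(v,v')=\big(m\,v\cdot\partial v_1'+\tfrac12m_sv_1v_1',\;\;v\cdot\partial v_2'\big)^\circ .$$

For $v=v'=V$ the coefficient of $1/k$ is $(\Xi,0)$, where

$$\Xi=(\tau\,V\cdot\partial V_3)^\circ-\partial_sI\big[V\cdot\partial(\tau w)\big].\tag{15}$$

The interaction with the eddy is described by

$$\mathcal Mv:=Q(W,v)+Q(v,W)=\big(W\cdot\partial(mv_1)+m\,v\cdot\partial W_1,\;\;W\cdot\partial v_2+v\cdot\partial W_2\big)^\circ .$$

The operator $T$ annihilates functions independent of $z$. All terms containing only $W$ therefore drop out of $E$, including the one with the factor $1/\rho$. Separating the mean in $y$ and using (8), we obtain

$$E=Q(V,V)+\sigma R+\alpha\tilde E .\tag{16}$$

Here $R$ is independent of $y$, and $\tilde E$ has zero mean in $y$. Both have zero mean in $z$, and for given profiles both are polynomials in $\alpha,\rho,\mu$. At $\rho=0$ they are

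$$\tilde E=-\partial_y(mY_1,Y_2)+\mathcal MV,\qquad R=\langle\mathcal MY\rangle_y-(c\partial_z+m\partial_z^2)(mw,\theta)+\mu(\Xi,0).\tag{17}$$

At this order the equation $\tilde E=0$ has the solution $Y=Y^*$, where

$$\begin{aligned}mY_1^*&=-\partial_s(m\phi w^\circ)\cos y+m\phi\,\theta^\circ\sin y,\\ Y_2^*&=\phi_{ss}w^\circ\sin y+(\phi_s\theta^\circ-\phi\,\partial_s\theta^\circ)\cos y .\end{aligned}\tag{18}$$

Since $\langle W\cdot\partial\psi\rangle_y=\partial_s\langle W_1\psi\rangle_y$, the two components of $2\langle\mathcal MY^*\rangle_y$ are

$$\partial_s(m\phi^2\theta^\circ)+m\phi\phi_s\theta^\circ+m\phi(\phi_s\theta^\circ-\phi\,\partial_s\theta^\circ)$$

and

$$\partial_s(\phi\phi_{ss}w^\circ)-m^{-1}\phi_{ss}\,\partial_s(m\phi w^\circ)-\phi_s\phi_{ss}w^\circ .$$

The derivatives of $\theta^\circ$ and $w^\circ$ cancel. This leaves $\langle\mathcal MY^*\rangle_y=(M_1\theta^\circ,\,M_2w^\circ)$, with

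$$M_1=\tfrac12(m\phi^2)_s+m\phi\phi_s,\qquad M_2=\tfrac12\big(\phi\phi_{sss}-\phi_s\phi_{ss}-\phi\phi_{ss}m_s/m\big).\tag{19}$$

The large term $Q(V,V)$ in (16) is handled by using the stream function $\chi$ as a coordinate, as in the von Mises transformation. For a small periodic function $B(s,\chi)$ define

$$w=(P+2B/m)^{1/2},\qquad\langle1/w\rangle_\chi=1,\tag{20}$$

where the second equation determines $P(s)$ near 1. Define $z(s,\chi)$ by $\partial_\chi z=1/w$ and $\langle z-\chi\rangle_\chi=0$. Its inverse is a function $\chi(s,z)$ of the kind required in (14).

Let $D$ be the $s$-derivative at fixed $\chi$. From now on, $s$-averages are also taken at fixed $\chi$. Then

$$\partial_z=w\partial_\chi,\qquad V\cdot\partial=wD,\qquad V_3=wDz,\qquad\bar\psi=\langle\psi/w\rangle_\chi .\tag{21}$$

Because $\frac12mw^2-B$ depends on $s$ alone,

$$Q(V,V)=(DB,\;wD\theta)^\circ .$$

This vanishes whenever $B$ and $\theta$ depend only on $\chi$. We therefore write

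$$B=a\,b(\chi)+\sigma B^1(s,\chi),\qquad\theta=a^{-1}h(\chi)+\sigma\theta^1(s,\chi),\qquad\phi=a\lambda(1+\sin s).\tag{22}$$

The number $a>0$ will be small but independent of $\nu$. The functions $b,h$ have zero mean, and the first harmonic of $b$ is fixed to be $\cos\chi$. The functions $B^1,\theta^1$ have zero mean in $s$. The constants $\lambda$ and $c$ are unknowns. With one further unknown constant $\beta$, put

$$G=\Big(R_1-\langle R_1\rangle_\chi,\;\;\frac{R_2+a^{-2}\beta\cos s}{w}\Big),\qquad F=D(B^1,\theta^1)+G .\tag{23}$$

The operation $^\circ$ removes functions of $s$ alone, so (16) becomes the exact identity

$$E=\sigma\,(F_1,\;wF_2)^\circ+\alpha\tilde E .\tag{24}$$

Both components of $F$ have zero mean over $(s,\chi)$. For $F_2$ this follows from (21) and $\bar R_2=0$.

The slope $\tau$ is chosen to produce the desired force. With $B=ab$ in (20), we require

$$\tau\langle w\rangle_\chi=C_0-\cos s,\qquad\langle\tau\rangle_s=1,\tag{25}$$

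for some constant $C_0$. When $B=0$, the pointwise conditions in (20) and (25) read $P^{-1/2}=1$ and $\tau P^{1/2}=C_0-\cos s$. Their Jacobian in $(P,\tau)$ is invertible, and they give $\langle\tau\rangle_s=C_0$. The implicit function theorem thus determines $P,\tau,C_0$ smoothly in terms of $s$ and the small continuous function $ab$. At $ab=0$ we have $w=1$ and $\tau=1-\cos s$. Henceforth $\tau$ is this function of $ab$.

Next we solve $\tilde E=0$ and $F=0$ at $\rho=0$. The first equation gives $Y=Y^*$. The second determines $(B^1,\theta^1)$ by integration in $s$, provided that $\langle G\rangle_s=0$. Denote $\chi$-derivatives by primes. Using $\partial_z(mw)=B'$ and $\bar w=1$ in (17), we find

$$R_1=M_1\theta^\circ-cB'-mwB''+\mu\Xi,\qquad R_2=M_2(w-1)-cw\theta'-mw(w\theta')' .$$

Define

$$\kappa(\chi)=\langle mw\rangle_s,\qquad J(\chi)=-\frac1a\Big\langle\frac{\cos s}{w}\Big\rangle_s,\qquad\Lambda=-\langle m(1+\sin s)\cos s\rangle_s .$$

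After multiplication by $-1/a$ and $-a$ respectively, the two components of $\langle G\rangle_s=0$ are

$$\kappa b''+cb'+\lambda^2\Lambda h-\frac\mu a\langle\Xi\rangle_s=\text{const},\tag{26}$$

$$(\kappa h')'+ch'+\beta J-a\big\langle M_2(1-1/w)\big\rangle_s=0 .\tag{27}$$

Equation (26) means that its left side vanishes after the mean is subtracted. The left side of (27) has zero mean automatically. We add the normalization

$$\langle hJ\rangle_\chi=\delta_0,\tag{28}$$

which will fix the helicity input.

These equations define a smooth map of $(b,h,\lambda,\beta,c)$, with $b,h$ in the Sobolev space $H^2$, into pairs of mean-zero $L^2$ functions and one real number. To see this for the term $\Xi$, use (21) and $\partial_sI\psi=DI\psi-(Dz)\psi^\circ$. They express (15) through $s$-derivatives, products and $\chi$-integrals, with no $\chi$-derivative.

The map is also smooth in $(a,\mu)$ up to $a=0$, because $\Xi$ and $\langle\cos s/w\rangle_s$ both vanish when $ab=0$. At $a=0$ the function $m$ equals $m_0=1+(1-\cos s)^2$, and (20) gives $w=1+ab/m_0+O(a^2)$. Hence at $a=0$

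$$\kappa=\tfrac52,\qquad\Lambda=1,\qquad J=rb,\qquad r:=\langle\cos s/m_0\rangle_s>0 .$$

The number $r$ is positive because $1/m_0$ is a strictly increasing function of $\cos s$.

For $a=\mu=0$ the system reduces to

$$\tfrac52b''+cb'+\lambda^2h=0,\qquad\tfrac52h''+ch'+\beta rb=0,\qquad r\langle hb\rangle_\chi=\delta_0 .$$

With $h_0=2\delta_0/r$, it is solved by

$$b=\cos\chi,\qquad h=h_0\cos\chi,\qquad c=0,\qquad\lambda^2=\frac5{2h_0},\qquad\beta=\frac{5h_0}{2r}.\tag{29}$$

The linearization at (29) is invertible. On a harmonic $|n|\ge2$ it acts on $(b,h)$ by the matrix

$$\frac52\begin{pmatrix}-n^2&1/h_0\\h_0&-n^2\end{pmatrix},$$

whose determinant is $\frac{25}4(n^4-1)$ and whose inverse is $O(n^{-2})$. On the first harmonic $b$ does not vary. Write the variation of $h$ as $\xi_1\cos\chi+\xi_2\sin\chi$, and mark the variations of the constants by dots. The variation of (28), followed by the cosine and then the sine components of (26) and (27), is

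$$\tfrac r2\xi_1,\qquad\lambda^2\xi_1+2\lambda h_0\dot\lambda,\qquad-\tfrac52\xi_1+r\dot\beta,\qquad\lambda^2\xi_2-\dot c,\qquad-\tfrac52\xi_2-h_0\dot c .$$

The first three expressions determine $\xi_1,\dot\lambda,\dot\beta$. The last two determine $(\xi_2,\dot c)$, since their determinant is $-5$.

By the implicit function theorem, (26)–(28) have a solution with invertible linearization for all small $a$ and $\mu$. This solution is smooth. Indeed, if $b,h\in H^j$ with $j\ge2$, then $\kappa$, $J$, $\langle\Xi\rangle_s$ and the last term of (27) lie in $H^j$. Since $\kappa>0$, the equations give $b'',h''\in H^{j-1}$. The same argument shows that the linearized system has smooth solutions for smooth data.

We now fix a small $a>0$. We also fix a value $\mu=\mu_0$, taking $\mu_0=0$ if $\gamma>1/3$ and a small $\mu_0>0$ if $\gamma=1/3$.

The solution just found can be corrected to every order. Collect the unknowns and the small parameters as

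$$X=(b,h,\lambda,\beta,c,Y,B^1,\theta^1),\qquad\eta=(\alpha,\rho,\mu-\mu_0),$$

and set $\mathcal F(X,\eta)=(\tilde E,F)$. We have constructed a smooth $X_0$ with $\mathcal F(X_0,0)=0$.

The derivative $\mathcal F'=\partial_X\mathcal F(X_0,0)$ maps smooth variations onto all smooth pairs $(\tilde E,F)$ with the vanishing means stated above. This is because at $\eta=0$ neither $\tilde E$ nor $G$ depends on $(B^1,\theta^1)$, so the linear problem can be solved in three steps:

1. We have $\tilde E=-\partial_y\big(m(Y_1-Y_1^*),\,Y_2-Y_2^*\big)$. A prescribed variation of $\tilde E$ therefore fixes the variation of $Y-Y^*$ by integration in $y$.
2. A prescribed variation of $\langle F\rangle_s=\langle G\rangle_s$ then gives the linearization of (26) and (27) with a known smooth source. We have shown that this has a smooth solution.
3. The remaining part of the variation of $F$ has zero mean in $s$. It fixes the variation of $(B^1,\theta^1)$ by integration in $s$.

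The map $\mathcal F$ is built from derivatives, integrals, smooth algebraic operations, the implicit functions in (20) and (25), and the change of variable between $z$ and $\chi$. It therefore sends smooth families of profiles to smooth families, and Taylor's theorem in $\eta$ applies in every $C^j$ norm.

Suppose that a polynomial $X(\eta)$ with $X(0)=X_0$ gives $\mathcal F=O(|\eta|^N)$, where $N\ge1$. Adding a homogeneous polynomial $X_N(\eta)$ of degree $N$ leaves the lower Taylor terms unchanged and adds $\mathcal F'X_N$ to the term of degree $N$. Since $\mathcal F'$ is onto, that term can be cancelled. By induction and (24), for every $N$ there is a polynomial $X(\eta)$ with smooth coefficients such that

$$X(0)=X_0,\qquad\|E\|_{C^j(s,y,z)}\le C_{N,j}\,|\eta|^{N}\quad\text{for all }j\text{ and all small }\eta.\tag{30}$$

Only finite expansions are used, so no question of convergence arises.

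We can now choose the parameters and prove (i). Take $k=\lceil\nu^{-\gamma}\rceil$ if $\gamma>1/3$, and $k=\lceil(\mu_0\nu)^{-1/3}\rceil$ if $\gamma=1/3$. In both cases $\sigma\asymp\nu^{1-2\gamma}$, and $\mu-\mu_0$ is bounded by a positive power of $\nu$. Fix an integer $n$ and put

$$\rho=\sigma^{1/(2n+5)},\qquad\alpha=\rho^{\,n+2},$$

in agreement with (8). Then $|\eta|$ is also bounded by a positive power of $\nu$. By (9), each space or time derivative costs at most a factor $C(k+1/\rho)$. Taking $N$ large in (30) therefore makes $E\to0$ in $C^n(x,t)$.

The other part of the force is

$$\bar A=-\rho^{-1}\partial_y\bar u+\partial_s\overline{v_1u}+\partial_y\overline{v_2u}-\nu(\partial_s^2+\partial_y^2)\bar u .$$

By (14), $\bar A-\langle\bar A\rangle_y$ is $O(\alpha/\rho)$ in every $C^j(s,y)$. Its space and time derivatives up to order $n$ are then $O(\alpha\rho^{-n-1})=O(\rho)$. The mean $\langle\bar A\rangle_y$ depends only on $s$. By (21) and (25), it converges in every $C^j$ to

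$$\partial_s\,\overline{w\,(w,\theta,\tau w)}=\partial_s\big(\langle w\rangle_\chi,\;\langle\theta\rangle_\chi,\;\tau\langle w\rangle_\chi\big)=\big(\partial_s\langle w\rangle_\chi,\;0,\;\sin s\big),\tag{31}$$

evaluated at $X_0$.

The limit $X_0$ does not depend on $n$. Choose $\nu_n\downarrow0$ so that, for $\nu\le\nu_n$, the $n$-th construction has two properties:

- its force is within $1/n$ of (31) in $C^n(x,t)$;
- its profiles $v$ and $\tau$ are within $1/n$ of their limits in $C^n$.

Use the $n$-th construction for $\nu_{n+1}<\nu\le\nu_n$. The forces and the profiles then converge with all derivatives. Finally, move the gradient part of $f$ into the pressure. This projection preserves smooth convergence and the travelling-wave form, and it removes the first component of (31). This proves (i).

To prove (ii), note that $u$, as a function of $(s,y,z)$, converges smoothly to $u_0=(w,\theta,\tau w)$. Hence

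$$\varepsilon/\sigma\to\langle m|\partial_zu_0|^2\rangle>0,$$

where positivity holds because $h$ is not constant. The curl of the limiting force is $(0,-\cos x_1,0)$. The exact balance $\delta=\langle u\cdot\nabla\times f\rangle$, together with (21) and (28), gives

$$\delta\to-\langle\bar\theta\cos s\rangle_s=\langle hJ\rangle_\chi=\delta_0 .$$

To prove (iii), note that every Fourier mode of $u$ has $q_3\in k\mathbb Z$. For $K<k$, only the modes of $\bar u$ enter the viscous sum in (5). As $\bar u$ is bounded in every spatial $C^j$ norm, this term is $O(\nu)$, which gives the first bound in (7).

For $K\ge k$, rewrite (5) as

$$\Pi_H(K)=\nu\sum_{|q|>K}|q|^2\,\hat\omega^*\!\cdot\hat u+O(K^{-j}).$$

Smoothness of the profiles gives $\sum_q|q|^{j+3}|\hat u|^2\le C_jk^{j+3}$, and $\nu k^3$ is bounded below. The second bound in (7) follows, and the theorem is proved.

The solutions also obey the two-fifteenths law. We use its angle-averaged form [2] and argue from bounded energy, as is done for the four-fifths law in [18]. Let $u_+=u(x+l\hat n)$, and let $S(l)$ be the average of

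$$[(u_+-u)\cdot\hat n]\;\hat n\cdot(u_+\times u)$$

over $x$ and over unit vectors $\hat n$. Exchanging the two points shows that $S$ is twice the average of $(u\cdot\hat n)\,\hat n\cdot(u\times u_+)$.

With $\xi=|q|l$ and spherical Bessel functions $j_1,j_2$, the angular mean of $\hat n\otimes\hat n\,e^{ilq\cdot\hat n}$ is $\xi^{-1}j_1(\xi)\,\mathrm{Id}-j_2(\xi)\,q\otimes q/|q|^2$. The first term does not contribute to $S$, because $u\otimes u$ is symmetric. The second gives

$$S(l)=2l^2\sum_{q\ne0}\frac{j_2(\xi)}{\xi^2}\,t(q)=l^2\Big[\tfrac2{15}\,\delta+O(l^2)+O(\nu l^{-3})\Big].\tag{32}$$

The last step uses (4), with $j_2(\xi)/\xi^2=\frac1{15}+O(\xi^2)$ for the forcing term and $|j_2(\xi)|\le C/\xi$ for the viscous term. So the law holds with a non-zero coefficient for $\nu^{1/3}\ll l\ll1$, although the energy flux vanishes there.

For $\gamma=1/3$, mirror symmetry is not restored even at the dissipation scale. We have $\langle\omega\cdot\nabla\times\omega\rangle=\delta/\nu$, $\langle|\omega|^2\rangle\le Ck^2$ and $\langle|\nabla\times\omega|^2\rangle\le Ck^4$. Therefore

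$$\frac{|\langle\omega\cdot\nabla\times\omega\rangle|}{\langle|\omega|^2\rangle^{1/2}\langle|\nabla\times\omega|^2\rangle^{1/2}}\ge\frac{|\delta|}{C\nu k^3}\to\frac{|\delta_0|\mu_0}{C}>0 .\tag{33}$$

These flows are special solutions. The force depends on $\nu$, and its vanishing large-scale part is needed to maintain the layers. Its part at wavenumbers $k$ and above is smaller than every power of $\nu$, so the helicity reaches those wavenumbers by nonlinear transfer. That transfer crosses a spectral gap, and there is no power-law spectrum. We make no claim of stability, and the result does not conflict with the evidence [5,6] that ordinary turbulence selects the joint cascade.

To conclude, the Navier–Stokes equations with bounded velocity and uniformly smooth forcing can sustain any prescribed non-zero helicity flux while the energy flux vanishes. The helicity dissipation wavenumber can scale as $\nu^{-\gamma}$ for every $1/3\le\gamma<1/2$, and bounded energy rules out any smaller exponent. The exclusion of the pure cascade, the exponent $3/7$ and the loss of helicity at small scales proposed in [4] therefore do not follow from the equations under these conditions.

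---

[1] U. Frisch, *Turbulence* (Cambridge University Press, 1995).

[2] O. G. Chkhetiani, JETP Lett. **63**, 808 (1996); V. S. L'vov, E. Podivilov and I. Procaccia, arXiv:chao-dyn/9705016; S. Kurien, M. A. Taylor and T. Matsumoto, arXiv:nlin/0409030.

[3] A. Brissaud, U. Frisch, J. Léorat, M. Lesieur and A. Mazure, Phys. Fluids **16**, 1366 (1973).

[4] P. D. Ditlevsen and P. Giuliani, arXiv:chao-dyn/9910013; Phys. Rev. E **63**, 036304 (2001).

[5] Q. Chen, S. Chen and G. L. Eyink, Phys. Fluids **15**, 361 (2003).

[6] T. Lessinnes, F. Plunian, R. Stepanov and D. Carati, arXiv:1009.5554.

[7] L. Biferale, S. Musacchio and F. Toschi, J. Fluid Mech. **730**, 309 (2013).

[8] P. D. Mininni and A. Pouquet, arXiv:0809.0869.

[9] M. Kessar, F. Plunian, R. Stepanov and G. Balarac, arXiv:1509.02644.

[10] A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, arXiv:0704.0759.

[11] V. Giri, H. Kwon and M. Novack, arXiv:2601.05869.

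[12] E. Bruè and C. De Lellis, arXiv:2207.06301.

[13] A. Cheskidov, arXiv:2311.04182.

[14] P. Hall and W. D. Lakin, Proc. R. Soc. Lond. A **415**, 421 (1988); K. Deguchi, arXiv:2212.13662.

[15] A. D. D. Craik and S. Leibovich, J. Fluid Mech. **73**, 401 (1976); see also V. A. Vladimirov, arXiv:1109.3427.

[16] G. K. Batchelor, J. Fluid Mech. **1**, 177 (1956).

[17] D. Córdoba and L. Martínez-Zoroa, arXiv:2309.08495.

[18] J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Commun. Math. Phys. **367**, 1045 (2019).
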